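\documentclass[10pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{defi}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Id}{Id}
\newcommand{\R}{\mathbb{R}}
\newcommand{\FV}{\mathfrak{F}^1_{\mathcal{V}}(r,\lambda)}
\newcommand{\FO}{\mathfrak{F}^0(r,\lambda)}

\title{A short proof of compactness for immersions with uniform Lipschitz graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give a short proof of Breuning's compactness theorem for immersions of bounded volume which are $\lambda$-Lipschitz graphs at a fixed scale. As in the original theorem, $\lambda$ is arbitrary in codimension $1$. In higher codimension the proof works for every $\lambda<1$, in place of $\lambda\leq\frac14$.
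\end{abstract}

\section{Introduction}

J.\ Langer \cite{langer} proved that closed surfaces immersed in $\R^3$, with bounded area and with second fundamental form bounded in $L^p$, $p>2$, subconverge in $C^1$ after translation and reparametrization. Extensions to higher dimensions are due to K.\ Corlette \cite{corlette} for the finiteness of topological types, to S.\ Delladio \cite{delladio} for hypersurfaces, and to P.\ Breuning \cite{breuning2} in general. In Langer's argument the curvature bound provides a radius $r$ such that, around each point, the immersion is a graph of small slope over a ball of radius $r$.

In \cite{breuning} Breuning dropped the curvature bound and kept only the graphs. Let $\FV$ consist of the $C^1$-immersions of closed connected $m$-manifolds which pass through the origin, have volume at most $\mathcal V$, and are $\lambda$-Lipschitz graphs over a ball of radius $r$ around each point. Let $\FO$ be the corresponding class of continuous maps, without the volume bound (see Section 2 for the definitions). The first aim of this paper is a short proof of the following result, which is Theorem 1.1 of \cite{breuning}.

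\begin{theorem}[Compactness in codimension one]\label{thm1}
Let $r,\lambda,\mathcal V>0$, and let $f^i:M^i\to\R^{m+1}$ belong to $\FV$. For a subsequence there are a closed smooth manifold $M$, a map $f:M\to\R^{m+1}$ in $\FO$ and $C^1$-diffeomorphisms $\phi^i:M\to M^i$ such that $f^i\circ\phi^i\to f$ uniformly. In the charts of a fixed finite atlas of $M$, the maps $f^i\circ\phi^i$ are Lipschitz with a constant depending only on $\lambda$.
\end{theorem}

\begin{cor}\label{cor}
The domains of the hypersurfaces in $\FV$ fall into finitely many diffeomorphism types.
\end{cor}

For immersions into $\R^{m+k}$, Theorem 1.3 of \cite{breuning} gives the same conclusion if $\lambda\leq\frac14$, and that paper asks how far this bound can be raised. Our proof covers a larger range with no extra work.

\begin{theorem}[Compactness in arbitrary codimension]\label{thm2}
If $\lambda<1$, then Theorem \ref{thm1} and Corollary \ref{cor} hold with $\R^{m+k}$ in place of $\R^{m+1}$, for every $k\geq 1$.
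\end{theorem}

We make no claim for $k\geq2$ and $\lambda\geq1$.

Like Langer and Breuning, we obtain $\phi^i$ by projecting one member of the sequence onto the others along a field of averaged normal spaces. The proof in \cite{breuning} controls this projection by a hierarchy of nested nets, convergence of graph systems and estimates for the size of tubular neighborhoods. In higher codimension it also needs the Riemannian center of mass and the curvature of the Grassmannian. We use none of these, for three reasons.

First, we compare two immersions by a single relation which almost preserves positions, tangent planes and \emph{intrinsic} distances. Such relations exist along a subsequence by the Bolzano--Weierstrass theorem, and they carry transversality from one immersion to the other. Second, differentiating the equation which defines $\phi^i$ bounds $D\phi^i$ from above and below. Thus $\phi^i$ is a covering map, and it has one sheet because short loops are contractible. The lower bound also gives the graph property of the limit in a few lines. Third, in higher codimension we average projection matrices, so that only linear algebra is required.

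The individual tools are known. The signed average of normals in Section 3 and the idea of comparing sets of tangent planes are taken from \cite{breuning}; transverse fields on Lipschitz manifolds were studied by J.H.C.\ Whitehead \cite{whitehead}. Lemma \ref{close} adapts M.\ Gromov's precompactness argument \cite{gromov}, and Lemma \ref{lift} is the classical path lifting proof of a quantitative inverse function theorem, as in F.\ John \cite{john}. Averaging projections and then taking a spectral projection is described by A.\ Weinstein \cite[Appendix]{weinstein}, who attributes it to earlier authors including de la Harpe and Karoubi. A related compactness and isotopy theorem, for embedded submanifolds with $C^{1,\alpha}$-bounds, is due to Kolasi\'nski, Strzelecki and von der Mosel \cite{ksm}. No result of these papers is assumed below. Apart from calculus and linear algebra, we use the Arzel\`a--Ascoli theorem, invariance of domain and elementary covering theory.

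\section{Definitions and preliminaries}

Let $n=m+k$. All manifolds are smooth, compact, connected, without boundary and of dimension $m$ (on connectedness see Remark \ref{conn}). Matrices carry the operator norm.

We use the same letter for a subspace $E$ in the Grassmannian $G_{n,m}$ and for the orthogonal projection onto it, and we put $B_t^E=\{z\in E:|z|<t\}$. The distance $\|E-F\|$ on $G_{n,m}$ is the sine of the largest principal angle between $E$ and $F$. Hence, for $0\leq s<1$,
\begin{equation}\label{angle}
\|E-F\|\leq s\quad\Longleftrightarrow\quad |Ev|\geq\sqrt{1-s^2}\,|v|\ \text{ for all }v\in F.
\end{equation}
For hyperplanes with unit normals $w$ and $\nu$, this means $|\langle w,\nu\rangle|\geq\sqrt{1-s^2}$.

Let $f:M\to\R^n$ be a $C^1$-immersion. We identify $T_pM$ with its image $\tau_f(p)\in G_{n,m}$. Lengths and volumes on $M$ refer to the induced metric. We write $d$ for the intrinsic distance and $B(q,t)\subset M$ for its open balls. These balls are connected, and $f$ is $1$-Lipschitz.

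\subsection*{The classes of maps}

For a continuous map $f:M\to\R^n$, a point $q\in M$ and $E\in G_{n,m}$, let $U^E_{t,q}$ be the component containing $q$ of the open set $\{p\in M:|E(f(p)-f(q))|<t\}$.

\begin{defi}\label{classes}
The map $f$ has the $(r,\lambda)$-graph property if for each $q\in M$ there are $E=E(q)\in G_{n,m}$ and a $\lambda$-Lipschitz function $u:B_r^E\to E^\perp$ with
\[
f(U^E_{r,q})=\{f(q)+z+u(z):z\in B_r^E\}.
\]
The class $\FV$ consists of the $C^1$-immersions with this property, with $0\in f(M)$ and with $\vol(M)\leq\mathcal V$. The class $\FO$ consists of the continuous maps with this property and with $0\in f(M)$, for which the $E(q)$ can be chosen so that, in addition, $f$ is injective on each $U^{E(q)}_{r,q}$.
\end{defi}

The class $\FO$ is that of \cite{breuning}. For immersions, \cite{breuning} bounds the Hilbert--Schmidt norm of $Du$ by $\lambda$. This implies our condition, so $\FV$ contains the class considered there. Throughout, we put
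\[
\Lambda=\sqrt{1+\lambda^2},\qquad \sigma=\lambda/\Lambda,\qquad\text{so that}\quad \sqrt{1-\sigma^2}=1/\Lambda .
\]

\subsection*{Inverting a projection}

\begin{lemma}\label{component}
Let $h:M\to E$ and $\gamma:B_t^E\to M$ be continuous with $h\circ\gamma=\Id$. Then $\gamma(B_t^E)$ is a component of $h^{-1}(B_t^E)$.
\end{lemma}

\begin{proof}
The set $\gamma(B_t^E)$ is connected, and it is open by invariance of domain. It is closed in $h^{-1}(B_t^E)$, since it is the set of fixed points of $\gamma\circ h$ there.
\end{proof}

\begin{lemma}\label{lift}
Let $f:M\to\R^n$ be a $C^1$-immersion, $q\in M$, $E\in G_{n,m}$ and $t,c>0$. Suppose that $|Ev|\geq c|v|$ for all tangent vectors $v$ at points of $W=U^E_{t,q}\cap B(q,t/c)$. Then $h=E(f-f(q))$ maps $U^E_{t,q}$ diffeomorphically onto $B_t^E$, the inverse is $\frac1c$-Lipschitz, and $B(q,t)\subset U^E_{t,q}$.
\end{lemma}

\begin{proof}
On $W$ the map $h$ is a local diffeomorphism, and a curve in $W$ is at most $1/c$ times as long as its image. Given $z\in B_t^E$, lift the segment from $0$ to $z$ to a curve in $W$ starting at $q$. A partial lift has length at most $|z|/c<t/c$, so it has an endpoint in $B(q,t/c)$. This endpoint is joined to $q$ within $h^{-1}(B_t^E)$, so it lies in $W$, and the lift can be continued. Thus the whole segment lifts; let $\gamma(z)$ be the endpoint.

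Finitely many local inverses of $h$ produce this lift, and the same ones lift all nearby segments. Hence $\gamma$ is a $C^1$ right inverse of $h$ with $\|D\gamma\|\leq1/c$ on the convex set $B_t^E$. By Lemma \ref{component} its image is $U^E_{t,q}$. Finally, $B(q,t)$ is a connected subset of $h^{-1}(B_t^E)$ containing $q$.
\end{proof}

Now let $f\in\FV$. We fix the planes $E(q)$ and write $U_q=U^{E(q)}_{r,q}$ and $h_q=E(q)(f-f(q))$. Differentiating the Lipschitz condition along curves in $U_q$ gives $|v-E(q)v|\leq\lambda|E(q)v|$ for tangent vectors $v$, that is,
\begin{equation}\label{slope}
\|E(q)-\tau_f(y)\|\leq\sigma\qquad\text{for all }y\in U_q .
\end{equation}
Lemma \ref{lift} with $t=r$ and $c=1/\Lambda$ therefore shows:
\begin{equation}\label{chart}
B(q,r)\subset U_q,\quad\text{and}\quad h_q|U_q\ \text{ is a chart with $\Lambda$-Lipschitz inverse }\ \gamma_q:B_r^{E(q)}\to U_q .
\end{equation}

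\subsection*{Nets and close immersions}

Let $0<\varrho\leq r$. By (\ref{chart}), each ball $B(q,\varrho/2)$ contains a graph over a ball of radius $\varrho/(2\Lambda)$, so its volume is at least $\omega_m(\varrho/2\Lambda)^m$, where $\omega_m$ is the volume of the unit ball. Taking a maximal set of points with mutual distances at least $\varrho$, we see that
\begin{equation}\label{net}
M\text{ is covered by at most }N(\varrho):=\big\lfloor\mathcal V\,\omega_m^{-1}(2\Lambda/\varrho)^m\big\rfloor\text{ balls of radius }\varrho .
\end{equation}
Since $M$ is connected and $0\in f(M)$, both $d$ and $|f|$ are bounded by $2rN(r)$.

\begin{defi}
Two immersions $f:M\to\R^n$ and $g:M'\to\R^n$ are $\varepsilon$-close if there is a relation $\sim$ between $M$ and $M'$, under which every point of either manifold has a partner in the other, such that $p\sim p'$ and $x\sim x'$ imply
\[
|f(p)-g(p')|\leq\varepsilon,\qquad \|\tau_f(p)-\tau_g(p')\|\leq\varepsilon,\qquad |d(p,x)-d(p',x')|\leq\varepsilon .
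\]
\end{defi}

\begin{lemma}\label{close}
For every $\varepsilon>0$, every sequence $f^i:M^i\to\R^n$ in $\FV$ has a subsequence whose members are pairwise $\varepsilon$-close.
\end{lemma}

\begin{proof}
Let $\varrho=\min\{\varepsilon/9,r\}$. Cover $M^i$ as in (\ref{net}), and fix a finite cover of $G_{n,m}$ by balls of radius $\varrho$. For each ball $B$ of the first cover and each ball $C$ of the second, choose a point of $B\cap\tau_{f^i}^{-1}(C)$ if there is one. Allowing repetitions, we get points $q^i_1,\dots,q^i_S$ with $S$ independent of $i$. Say that $p\in M^i$ has type $a$ if
\[
d(p,q_a^i)<2\varrho\qquad\text{and}\qquad\|\tau_{f^i}(p)-\tau_{f^i}(q_a^i)\|<2\varrho .
\]
Every point has at least one type, and $q_a^i$ has type $a$. The finitely many sequences $f^i(q_a^i)$, $\tau_{f^i}(q_a^i)$ and $d(q_a^i,q_b^i)$ are bounded, so along a subsequence each of them varies by at most $\varrho$. Declare points of $M^i$ and $M^j$ to be partners if they share a type. By the triangle inequality, the three required estimates hold with $5\varrho$, $5\varrho$ and $9\varrho$.
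\end{proof}

\section{Transversality}

We shall project along the orthogonal complements of a slowly varying field of $m$-planes.

\begin{defi}
Let $0\leq s<1$ and $L>0$. An $(s,L)$-field for $f\in\FV$ is a $C^1$-map $P:M\to G_{n,m}$ such that $\|D_vP\|\leq L|v|$ for all tangent vectors $v$, and
\[
\|P(p)-\tau_f(y)\|\leq s\qquad\text{whenever }d(p,y)<r/2 .
\]
\end{defi}

Such fields are obtained by averaging the planes $E(q)$ with the following weights, which are available in every codimension.

\begin{lemma}\label{partition}
For $f\in\FV$ there are a finite $C^1$ partition of unity $(\psi_a)$ on $M$ and planes $E_a\in G_{n,m}$ such that $\sum_a|D\psi_a|\leq L_0=L_0(m,r,\lambda,\mathcal V)$ and
\begin{equation}\label{active}
\|E_a-\tau_f(y)\|\leq\sigma\qquad\text{whenever }p\in\spt\psi_a\text{ and }d(p,y)<r/2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\varrho=r/(4\Lambda)$, cover $M$ by at most $N(\varrho)$ balls $B(q_a,\varrho)$, and put $E_a=E(q_a)$. Choose a smooth $\zeta:[0,\infty)\to[0,1]$ with $\zeta=1$ on $[0,\varrho]$, $\zeta=0$ on $[2\varrho,\infty)$ and $|\zeta'|\leq2/\varrho$. Let $\chi_a=\zeta(|h_{q_a}|)$ on $U_{q_a}$ and $\chi_a=0$ elsewhere. By (\ref{chart}), $\chi_a$ is $C^1$, equals $1$ on $B(q_a,\varrho)$, and is supported within distance $2\Lambda\varrho=r/2$ of $q_a$. So $p\in\spt\chi_a$ implies $B(p,r/2)\subset U_{q_a}$. Now $\psi_a=\chi_a/\sum_b\chi_b$ satisfies (\ref{active}) by (\ref{slope}), and $\sum_a|D\psi_a|\leq2\sum_a|D\chi_a|\leq4N(\varrho)/\varrho$.
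\end{proof}

\begin{lemma}\label{field1}
If $k=1$, every $f\in\FV$ has a $(\sigma,2\Lambda L_0)$-field.
\end{lemma}

\begin{proof}
Let $w_a$ be a unit normal to $E_a$. For $p\in M$ choose a unit normal $\nu(p)$ to $\tau_f(p)$, and put
\[
w(p)=\sum_a\psi_a(p)\,\sgn\langle w_a,\nu(p)\rangle\,w_a,\qquad P(p)=w(p)^\perp .
\]
The other choice of $\nu(p)$ gives $-w(p)$, so $P$ does not depend on the choice.

Fix $p$, and choose $\nu$ continuously on $B(p,r/2)$, which lies in the chart $U_p$. If $p\in\spt\psi_a$, then $|\langle w_a,\nu\rangle|\geq1/\Lambda$ on this connected ball by (\ref{active}), so the sign of $\langle w_a,\nu\rangle$ is constant there. All other $\psi_a$ vanish near $p$. Consequently $w$ is $C^1$ near $p$ with $\|Dw\|\leq L_0$, and
\[
\langle w(p),\nu(y)\rangle\geq1/\Lambda\qquad\text{for all }y\in B(p,r/2).
\]
In particular $1/\Lambda\leq|w(p)|\leq1$. The unit normal $e=w/|w|$ of $P$ thus satisfies $\langle e(p),\nu(y)\rangle\geq1/\Lambda$ and $\|De(p)\|\leq\Lambda L_0$. The claim follows from (\ref{angle}) and $P=\Id-ee^{\top}$.
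\end{proof}

\section{Construction of the diffeomorphisms}

In this section the codimension is arbitrary. Given $s<1$ and $L>0$, put $c=\frac34\sqrt{1-s^2}$, and choose $\varepsilon>0$ so small that
\begin{equation}\label{eps}
s+\varepsilon\leq\sqrt{1-c^2}\qquad\text{and}\qquad \kappa:=\frac{3\varepsilon}{c}<\min\Big\{\frac{cr}{4},\frac{c}{2L}\Big\}.
\end{equation}

\begin{lemma}\label{diffeo}
Let $f:M\to\R^n$ and $g:M'\to\R^n$ in $\FV$ be $\varepsilon$-close, and let $f$ have an $(s,L)$-field $P$. Then there is a $C^1$-diffeomorphism $\phi:M\to M'$ with
\begin{equation}\label{bilip}
\frac c2\,|v|\leq|D\phi(v)|\leq\frac{3}{2c}\,|v|\qquad\text{for all }v\in TM .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Definition of $\phi$.} For each $p\in M$ fix a partner $p'\in M'$. Any $y\in B(p',r/4)$ has a partner in $M$, and this lies within distance $r/4+\varepsilon<r/2$ of $p$. Hence $\|P(p)-\tau_g(y)\|\leq s+\varepsilon$, and by (\ref{angle}) and (\ref{eps})
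\begin{equation}\label{trans}
|P(p)v|\geq c|v|\qquad\text{for }v\in\tau_f(p),\ \text{ and for }v\in\tau_g(y)\text{ with }y\in B(p',r/4).
\end{equation}
Apply Lemma \ref{lift} to $g$ at $p'$, with $E=P(p)$ and $t=cr/4$. Since $|P(p)(f(p)-g(p'))|\leq\varepsilon$ and $\varepsilon\leq\varepsilon/c<t$, the equation
\begin{equation}\label{eq}
P(p)\big(g(y)-f(p)\big)=0
\end{equation}
has exactly one solution $y=\phi(p)$ in $B(p',cr/4)$, and $d(\phi(p),p')\leq\varepsilon/c$. It follows that for all $p,x\in M$
\begin{equation}\label{near}
|g(\phi(p))-f(p)|\leq\kappa,\qquad |d(\phi(p),\phi(x))-d(p,x)|\leq\kappa .
\end{equation}

\emph{Differentiability.} Fix $p$. For $x$ near $p$ the projection $P(p)$ is injective on the plane $P(x)$. So equation (\ref{eq}) at $x$ is equivalent to $P(p)P(x)(g(y)-f(x))=0$, a $C^1$ equation with values in the fixed plane $P(p)$. Its $y$-derivative at $(p,\phi(p))$ is invertible by (\ref{trans}). The implicit function theorem gives a $C^1$ solution $y(x)$ with $y(p)=\phi(p)$. For $x$ near $p$,
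\[
d(y(x),x')\leq d(y(x),\phi(p))+\frac\varepsilon c+d(p,x)+\varepsilon<\kappa<\frac{cr}4 ,
\]
so $y(x)=\phi(x)$ by uniqueness. Thus $\phi$ is $C^1$.

\emph{The bounds.} Let $v\in\tau_f(p)$ and $w=D\phi(v)\in\tau_g(\phi(p))$. Differentiating $P\,(g\circ\phi-f)=0$ and using (\ref{near}) and (\ref{eps}), we find
\[
|P(p)(w-v)|=\big|(D_vP)\big(g(\phi(p))-f(p)\big)\big|\leq L\kappa|v|\leq\frac c2|v| .
\]
With (\ref{trans}) this gives $c|w|\leq|P(p)w|\leq\frac32|v|$ and $|w|\geq|P(p)v|-\frac c2|v|\geq\frac c2|v|$, which is (\ref{bilip}).

\emph{Bijectivity.} By (\ref{bilip}), $\phi$ is a local diffeomorphism between closed connected manifolds, hence a surjective covering map. Suppose $\phi(p)=\phi(x)$. By (\ref{near}) there is a curve from $p$ to $x$ of length less than $cr/4$. Its image is a loop of length less than $3r/8$, so it lies in the chart $U_{\phi(p)}$ of $g$ and is contractible. A lift of a contractible loop is closed, and therefore $p=x$.
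\end{proof}

\section{The limit function}

We now pass to the limit, still in arbitrary codimension.

\begin{lemma}\label{limit}
Suppose there are $s<1$ and $L>0$ such that every member of $\FV$ has an $(s,L)$-field. Then the conclusion of Theorem \ref{thm1} holds for every sequence $f^i:M^i\to\R^n$ in $\FV$, with Lipschitz constant $2\Lambda/\sqrt{1-s^2}$.
\end{lemma}

\begin{proof}
Choose $c$ and $\varepsilon$ as in Section 4. By Lemma \ref{close} we may assume that all $f^i$ are $\varepsilon$-close to $f^1$. Let $M=M^1$, with the metric induced by $f^1$. Lemma \ref{diffeo} gives diffeomorphisms $\phi^i:M\to M^i$ satisfying (\ref{bilip}). The maps $F^i=f^i\circ\phi^i$ are uniformly bounded and $\frac3{2c}$-Lipschitz. In any finite atlas made of charts (\ref{chart}) of $f^1$, they therefore have Lipschitz constant $3\Lambda/(2c)=2\Lambda/\sqrt{1-s^2}$. By the Arzel\`a--Ascoli theorem a subsequence converges uniformly to a map $f:M\to\R^n$. As $M$ is compact, $0\in f(M)$.

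It remains to verify the conditions of Definition \ref{classes} for $f$ at a given point $q\in M$. Let $E^i$ and $\gamma^i_{\phi^i(q)}$ be the plane and the inverse chart of $f^i$ at $\phi^i(q)$. Choose linear isometries $R^i$ from $\R^m$ onto $E^i$, and put
\[
\beta^i=(\phi^i)^{-1}\circ\gamma^i_{\phi^i(q)}\circ R^i:\ B_r\to M,\qquad B_r=\{x\in\R^m:|x|<r\}.
\]
Then $\beta^i(0)=q$, and
\[
E^i\big(F^i(\beta^i(x))-F^i(q)\big)=R^ix,\qquad (\Id-E^i)\,F^i\circ\beta^i\ \text{ is $\lambda$-Lipschitz}.
\]
By (\ref{chart}) and the lower bound in (\ref{bilip}), the maps $\beta^i$ are $\frac{2\Lambda}c$-Lipschitz. Along a further subsequence, which does not affect $f$, we have $R^i\to R$, $E^i\to E=R(\R^m)$, and $\beta^i\to\beta$ uniformly. Hence $\gamma=\beta\circ R^{-1}:B_r^E\to M$ is a continuous right inverse of $E(f-f(q))$ with $\gamma(0)=q$, and $u=(\Id-E)(f\circ\gamma-f(q))$ is $\lambda$-Lipschitz. Lemma \ref{component} gives $\gamma(B_r^E)=U^E_{r,q}$. Since
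\[
f(\gamma(z))=f(q)+z+u(z)\qquad\text{for }z\in B_r^E,
\]
$f$ maps $U^E_{r,q}$ injectively onto the required graph. Thus $f\in\FO$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1} and Corollary \ref{cor}]
The theorem follows from Lemmas \ref{field1} and \ref{limit} with $s=\sigma$; the Lipschitz constant is $2(1+\lambda^2)$. It rules out an infinite sequence of pairwise non-diffeomorphic domains. This proves the corollary, also in the smooth category, since $C^1$-diffeomorphic smooth manifolds are smoothly diffeomorphic \cite[Chapter 2]{hirsch}.
\end{proof}

\begin{rem}\label{conn}
Connectedness is tacitly assumed in \cite{breuning}, where the images $f^i(M^i)$ are taken to be uniformly bounded. Some such assumption is necessary, as two spheres drifting apart show. For disconnected manifolds with uniformly bounded images the theorems remain true: there are at most $N(r)$ components, and one treats each of them separately after a bounded translation.
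\end{rem}

\section{Higher codimension}

The only step above which used $k=1$ was Lemma \ref{field1}. Here is its replacement. Note that $\lambda<1$ is equivalent to $\sigma^2<\frac12$.

\begin{lemma}\label{field2}
If $\lambda<1$, every $f\in\FV$ has a $(\lambda,L)$-field with $L=\frac12(\frac12-\sigma^2)^{-2}L_0$.
\end{lemma}

\begin{proof}
With the notation of Lemma \ref{partition}, consider the symmetric matrices
\[
A(p)=\sum_a\psi_a(p)E_a,\qquad 0\leq A(p)\leq\Id .
\]
Let $d(p,y)<r/2$ and $T=\tau_f(y)$. For a unit vector $v$ we have $\langle A(p)v,v\rangle=\sum_a\psi_a(p)|E_av|^2$. By (\ref{active}) and (\ref{angle}) this is at least $1-\sigma^2$ if $v\in T$. It is at most $\sigma^2$ if $v\perp T$, since then $E_av=(E_a-T)v$. By the min-max principle, $A(p)$ has $m$ eigenvalues in $[1-\sigma^2,1]$ and $k$ eigenvalues in $[0,\sigma^2]$.

Let $P(p)\in G_{n,m}$ be the sum of the eigenspaces of $A(p)$ with eigenvalue greater than $\frac12$. For a unit vector $v\in T$,
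\[
1-\sigma^2\leq\langle A(p)v,v\rangle\leq|P(p)v|^2+\sigma^2\big(1-|P(p)v|^2\big).
\]
Hence $|P(p)v|^2\geq(1-2\sigma^2)/(1-\sigma^2)=1-\lambda^2$, that is, $\|P(p)-T\|\leq\lambda$. Finally,
\[
P(p)=\frac1{2\pi \mathrm i}\oint_{|z-1|=1/2}(z\Id-A(p))^{-1}\,dz ,
\]
and on this circle the resolvent has norm at most $(\frac12-\sigma^2)^{-1}$. Since $A$ is $C^1$ with $\|D_vA\|\leq L_0|v|$, differentiation under the integral shows that $P$ is $C^1$ with $\|D_vP\|\leq L|v|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Combine Lemmas \ref{field2} and \ref{limit} with $s=\lambda$. The Lipschitz constant is $2\sqrt{(1+\lambda^2)/(1-\lambda^2)}$, and the finiteness of diffeomorphism types follows as before.
\end{proof}

\end{document}
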